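# A short proof of the classification of fusion categories ⊗-generated by an object of small Frobenius–Perron dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edie-Michell classified the fusion categories $\mathcal C$ that are ⊗-generated by an object $X$ of Frobenius–Perron dimension less than 2 and satisfy $\operatorname{Ad}(\mathcal C)=\langle X\otimes X^*\rangle$. We give a short proof that uses neither Brauer–Picard groups nor the obstruction theory of graded extensions. We unroll the cyclic grading of $\mathcal C$ to a grading by the natural numbers. The unrolled category is determined by a subfactor of index less than 4 and one auto-equivalence of its even part. A single invertible object then recovers $\mathcal C$ up to a twist.

We also show that the original list needs two corrections. The mirror image of the quantum subgroup $\mathcal E_4$ must be added, and one $D_4$ family needs a 3-cocycle in order to be defined.

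## 1. Introduction

One of the oldest ways to call a fusion category small is to ask for a ⊗-generator of small dimension. The first threshold is 2. Below it lie the $ADE$ classification of subfactors of index less than 4 [Oc, EK], its categorical counterpart [KO], and the classification of braided examples by Fröhlich and Kerler [FK]. Edie-Michell [E1] went beyond the self-dual and braided settings by assuming only that $X\otimes X^*$ generates the adjoint subcategory. We prove his theorem in the following form.

**Theorem 1.1.** *Let $\mathcal C$ be a fusion category over $\mathbb C$. Suppose that $\mathcal C=\langle X\rangle$ and $\operatorname{Ad}(\mathcal C)=\langle X\otimes X^*\rangle$ for an object $X$ of Frobenius–Perron dimension less than 2. Then some twist of $\mathcal C$ by a 3-cocycle on its grading group is monoidally equivalent to a category in the table below. Here $M,N\ge1$, with $N\geq 2$ in row 7, and $n\in\mathbb Z_h^\times/\{\pm1\}$.*

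| | Category | $h$ | Grading group |
|---|---|---|---|
| 1 | $\operatorname{Vec}(\mathbb Z_M)$ | | $\mathbb Z_M$ |
| 2 | $\operatorname{Ad}(A_{2N}^{(n)})\boxtimes\operatorname{Vec}(\mathbb Z_M)$ | $2N+1$ | $\mathbb Z_M$ |
| 3 | $\underline{A_{2N+1}^{(n)}\boxtimes\operatorname{Vec}(\mathbb Z_{2M})}$ | $2N+2$ | $\mathbb Z_{2M}$ |
| 4 | $\underline{A_{4N+1}^{(n)}\boxtimes\operatorname{Vec}(\mathbb Z_{4M})}_{\langle f^{(4N)}\boxtimes2M\rangle}$ | $4N+2$ | $\mathbb Z_{2M}$ |
| 5 | $\underline{A_{4N+3}^{(n)}\boxtimes\operatorname{Vec}^-(\mathbb Z_{4M})}_{\langle f^{(4N+2)}\boxtimes2M\rangle}$ | $4N+4$ | $\mathbb Z_{2M}$ |
| 6 | $\underline{A_3^{(1)}\boxtimes\operatorname{Vec}^-(\mathbb Z_{8M})}_{\langle f^{(2)}\boxtimes4M\rangle}$ | | $\mathbb Z_{4M}$ |
| 7 | $\underline{D_{2N}^{(n,\pm)}\boxtimes\operatorname{Vec}(\mathbb Z_{2M})}$ | $4N-2$ | $\mathbb Z_{2M}$ |
| 8 | $\underline{D_4^{(1,\pm)}\boxtimes\operatorname{Vec}^{\zeta}(\mathbb Z_{18M})}_{\langle P\boxtimes6M\rangle}$ | | $\mathbb Z_{6M}$ |
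| 9 | $\underline{E_6^{(n,\pm)}\boxtimes\operatorname{Vec}(\mathbb Z_{2M})}$ | $12$ | $\mathbb Z_{2M}$ |
| 10 | $\underline{E_6^{(n,\pm)}\boxtimes\operatorname{Vec}^-(\mathbb Z_{4M})}_{\langle Z\boxtimes2M\rangle}$ | $12$ | $\mathbb Z_{2M}$ |
| 11 | $\underline{E_8^{(n,\pm)}\boxtimes\operatorname{Vec}(\mathbb Z_{2M})}$ | $30$ | $\mathbb Z_{2M}$ |
| 12 | $\underline{\mathcal E_4^{(n,\pm)}\boxtimes\operatorname{Vec}(\mathbb Z_{4M})}$ | $8$ | $\mathbb Z_{4M}$ |
| 13 | $\underline{\mathcal E_4^{(n,+)}\boxtimes\operatorname{Vec}^-(\mathbb Z_{16M})}_{\langle\psi\boxtimes8M\rangle}$ | $8$ | $\mathbb Z_{8M}$ |
| 14 | $\underline{\mathcal E_{16,6}^{(n,\pm)}\boxtimes\operatorname{Vec}(\mathbb Z_{6M})}$ | $18$ | $\mathbb Z_{6M}$ |

The notation is explained in Section 2. No pivotal, unitary or braided structure on $\mathcal C$ is assumed.

The table differs from the one in [E1] in two places, and Appendix A proves that both changes are necessary. Row 12 appears there without the sign $\pm$, and in that form the statement is false. Row 8 appears there without the cocycle $\zeta$, and in that form the de-equivariantization does not exist.

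The proof in [E1] starts from a theorem of Morrison and Snyder, by which $\mathcal C$ is a cyclic extension of a category of adjoint $ADE$ type. It then runs the extension theory of [ENO2] in nine separate cases. This requires the Brauer–Picard groups and centres computed in [E2], the comparison of extensions developed in [E3], and the fusion rules of the exceptional categories. We use no result of [E1, E2, E3]. Our main outside input is the classical list of subfactors of index less than 4. The saving comes from the freeness of the monoid $\mathbb N$: an $\mathbb N$-graded extension is determined by its pieces of degree 0 and 1, so there are no cohomology classes to count.

Several of the ideas have earlier sources. The list, including the discovery of its exceptional members, is Edie-Michell's. Proposition 2.3 refines the Morrison–Snyder theorem, using the eigenvector argument of Etingof and Ostrik [EO] and Ocneanu's idea of working among the quantum symmetries of a Dynkin diagram. Lemma 3.2 is a version of the Kazhdan–Wenzl reconstruction of a category from its diagonal [KW], [TW, §4]. Varying the invertible object in Corollary 3.3 is an instance of zesting [DGPRZ]. Lemma 3.5 combines the uniqueness of small algebras, as used in [GS], with the planar algebra method of [E2].

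Section 2 fixes notation and reduces the degree 1 piece of $\mathcal C$ to a subfactor. Section 3 classifies the unrolled categories, and Section 4 deduces Theorem 1.1.

## 2. Preliminaries

We write $d(-)$ for the Frobenius–Perron dimension of an object or a category, and we often omit the symbol $\otimes$. The fusion subcategory generated by $Y$ is $\langle Y\rangle$. The adjoint subcategory $\operatorname{Ad}(\mathcal C)$ is generated by the objects $YY^*$ with $Y$ simple. The *mirror image* of a category is obtained by reversing its tensor product.

We use the following facts from [ENO1]. A simple object $X$ is isomorphic to $X^{**}$. The two closed loops formed from such an isomorphism and its inverse are non-zero, and their product $|X|^2$ is independent of the choice. A fusion category is *pseudo-unitary* if $|X|^2=d(X)^2$ for all simple $X$. It then has a unique spherical structure with positive dimensions.

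A field automorphism $\gamma$ of $\mathbb C$ carries $\mathcal C$ to a Galois conjugate $\gamma\mathcal C$. This preserves the fusion rules and replaces $|X|^2$ by $\gamma(|X|^2)$. For $n\in\mathbb Z_h^\times/\{\pm1\}$, fix any $\gamma_n$ sending $\cos(2\pi/h)$ to $\cos(2\pi n/h)$, with $\gamma_1=\mathrm{id}$. The superscript $n$ in Theorem 1.1 denotes conjugation by $\gamma_n$. The proof works for every such choice.

### 2.1. Graded categories

All gradings are faithful. The twist $\mathcal C^\omega$ is obtained by multiplying the associator by a 3-cocycle $\omega$ on the grading group. We write $\mathcal C\sim\mathcal C'$ if $\mathcal C'$ is monoidally equivalent to a twist of $\mathcal C$.

Every class in $H^3(\mathbb Z_K,\mathbb C^\times)$ is represented by
$$\omega_\zeta(i,j,k)=\zeta^{\,i\lfloor (j+k)/K\rfloor},\qquad \zeta^K=1,\quad 0\le i,j,k<K.$$
Let $\operatorname{Vec}^\zeta(\mathbb Z_K)$ be the corresponding pointed category. The category $\operatorname{Vec}^-(\mathbb Z_{2L})$ is the case $K=2L$, $\zeta=e^{2\pi i/L}$.

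Since $\omega_\zeta$ is symmetric in its last two arguments, the hexagon axiom shows that the half-braidings on the object $a$ are $j\mapsto s^j$, where $s^K=\zeta^a$. The resulting central object $(a,s)$ has self-braiding $s^a$, and
$$(a,s)\otimes(a',s')=\big(a+a',\ ss'\zeta^{\lfloor(a+a')/K\rfloor}\big).\tag{2.1}$$

If $\mathcal D$ is $\mathbb Z_p$-graded and $p$ divides $K$, put
$$\underline{\mathcal D\boxtimes\operatorname{Vec}^\zeta(\mathbb Z_K)}=\bigoplus_{k\in\mathbb Z_K}\mathcal D_k\boxtimes k.$$
For $K=p$ this is the twist of $\mathcal D$ by $\omega_\zeta$.

**Definition 2.1.** A pair $(\mathcal C,X)$ is *admissible of period $L$* if $\mathcal C$ is a $\mathbb Z_L$-graded fusion category, $X\in\mathcal C_1$ is simple with $d(X)<2$, and $\mathcal C_0=\langle XX^*\rangle$.

This restates the hypothesis of Theorem 1.1. Indeed, a non-zero object of dimension less than 2 is simple. The universal grading of $\mathcal C$ has trivial piece $\operatorname{Ad}(\mathcal C)$ [GN], and its group is generated by the degree of $X$.

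From extension theory we need only one fact [ENO2, Theorem 6.1]: in a graded fusion category, the tensor product induces equivalences of $\mathcal C_0$-bimodule categories
$$\mathcal C_i\boxtimes_{\mathcal C_0}\mathcal C_j\simeq\mathcal C_{i+j}.\tag{2.2}$$

### 2.2. Fusion categories of $ADE$ type

The unitary categories of $ADE$ type are the idempotent completions of the unshaded planar algebras of [B, MPS]. Each is $\mathbb Z_2$-graded and generated by the strand $x=f^{(1)}$, where $f^{(j)}$ denotes a Jones–Wenzl idempotent. The fusion graph of $x$ is the Dynkin diagram, and a closed loop has value $2\cos(\pi/h)$, where $h$ is the Coxeter number.

In type $A$ the planar algebra is spanned by Temperley–Lieb diagrams. In types $D$ and $E$ it has one further generator $S$. This generator is not in the span of those diagrams, and it spans the uncappable elements with its number of legs. We need the following data, in which $c$ stands for a non-zero constant.

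| | $h$ | Legs of $S$ | One-click rotation of $S$ | $S^2$ | Non-trivial invertible objects |
|---|---|---|---|---|---|
| $A_N$ | $N+1$ | | | | $f^{(N-1)}$ |
| $D_{2N}^\pm$ | $4N-2$ | $4N-4$ | $\pm i$ | $f^{(2N-2)}$ | $P,Q$ if $N=2$ |
| $E_6^\pm$ | $12$ | $6$ | $e^{\pm4\pi i/3}$ | $S+cf^{(3)}$ | $Z$ |
| $E_8^\pm$ | $30$ | $10$ | $e^{\pm6\pi i/5}$ | $S+cf^{(5)}$ | none |

Here $N\ge2$, and the two signs give mirror images. The objects $P,Q$ are the ends of the fork of $D_{2N}$. They are even, as is $Z$. The map $S\mapsto-S$ defines an auto-equivalence $\tau$ of $D_{2N}^\pm$ that exchanges $P$ and $Q$.

Let $X$ be a simple object of a fusion category $\mathcal C$. Inside the category of $2\times2$ matrices over $\mathcal C$, let $\mathcal P(\mathcal C,X)$ be the full multifusion subcategory generated by $X$ in position $(0,1)$ and $X^*$ in position $(1,0)$. Its $(0,0)$ corner is $\langle XX^*\rangle$.

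If the pair is admissible, then $\mathcal P(\mathcal C,X)_{ij}=\mathcal C_{j-i}$. To see this, note that any $Y\in\mathcal C_1$ is a summand of $(YX^*)X$, and any $Y\in\mathcal C_0$ is a summand of $X^*(XYX^*)X$.

The classification of standard invariants of index less than 4 is due to Ocneanu, with proofs completed by Bion-Nadal, Izumi, Kawahigashi and others [Oc, EK]. It reads as follows.

**Theorem 2.2.** *Let $\mathcal P$ be a unitary $2\times2$ multifusion category generated by a simple object $X\in\mathcal P_{01}$ of dimension less than 2 and its dual. Then there is a monoidal equivalence $\mathcal P\simeq\mathcal P(\mathcal D,x)$ sending $X$ to $x$, where $\mathcal D$ is one of $A_N$, $D_{2N}^+$, $E_6^\pm$, $E_8^\pm$.*

We also use the standard fact that the module endofunctors of a finite unitary module category over a unitary fusion category form a category with a unitary structure. They are the bimodules over a Q-system; see for example [GYZ].

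**Proposition 2.3.** *Let $X$ be a simple object of a fusion category $\mathcal C$, with $d(X)<2$. Then*
$$d(X)=2\cos(\pi/h)\quad\text{and}\quad|X|^2=4\cos^2(\pi n/h)$$
*for some $h\ge3$ and some $n$ coprime to $h$. If $|X|^2=d(X)^2$, then $\mathcal P(\mathcal C,X)$ has a unitary structure, so Theorem 2.2 applies to it.*

*Proof.* Put $\mathcal P=\mathcal P(\mathcal C,X)$, and let $\delta$ be a square root of $|X|^2$. Rescale $X\cong X^{**}$ so that both loops equal $\delta$. Then $y=X\oplus X^*\in\mathcal P$ is self-dual with loop value $\delta$.

Consider the graph of $y\otimes-$ on the simple objects of $\mathcal P$. It is bipartite, and $d$ is a positive eigenvector with eigenvalue $d(X)<2$. Its components are therefore $ADE$ diagrams with a common Coxeter number $h$, and $d(X)=2\cos(\pi/h)$.

Choose a basis vector of $\operatorname{Hom}(w,yv)$ for each ordered pair of adjacent vertices. The cap acts on the path $v\to w\to v$ by a scalar $c_{vw}$. By the zigzag identity, this path has coefficient $1/c_{wv}$ in the cup. Hence
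$$\sum_{w\text{ adjacent to }v}c_{vw}/c_{wv}=\delta.$$
The graph is a forest, so $c_{vw}/c_{wv}=\mu_w/\mu_v$ for some nowhere vanishing function $\mu$. Thus $\mu$ is an eigenvector with eigenvalue $\delta$, and $\delta=2\cos(\pi n/h)$ for an exponent $n$ of the diagram.

Put $[j]=\sin(j\pi n/h)/\sin(\pi n/h)$. Starting from the end of a longest leg, the entries of $\mu$ are proportional to $[1],[2],\dots$, up to and including the branch vertex if there is one. In type $D$ the two remaining entries are $[h/2]/2$. So in types $A$ and $D$ we have $[j]\neq0$ for all $1\le j\le h/2$, which forces $\gcd(n,h)=1$. In type $E$, the only exponents not coprime to $h$ are $4$ and $8$ for $E_6$, and $9$ for $E_7$. They give $[3]=0$ and $[2]=0$ respectively, so they do not occur.

Now suppose $|X|^2=d(X)^2$, and take $\delta=d(X)$. Then $\mu$ may be taken positive. Rescaling a basis vector multiplies $c_{vw}$ and $c_{wv}$ by the same scalar, so we can arrange that $c_{vw}=\sqrt{\mu_w/\mu_v}$. Declaring the bases orthonormal makes the cup adjoint to the cap. The idempotent $f^{(h-1)}$ acts as zero, because its image has Frobenius–Perron dimension $[h]=0$. Thus $\mathcal P$ is a unitary left module category over $A_{h-1}$.

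Right multiplication embeds the mirror image of $\mathcal P$ in $\operatorname{End}_{A_{h-1}}(\mathcal P)$. This embedding is full. Indeed, a module transformation $\eta:(-\otimes Y)\to(-\otimes Y')$ satisfies $\eta_{y^k}=\mathrm{id}\otimes\eta_{\mathbf 1}$, and every simple object is a summand of some $y^k$. So $\mathcal P$ inherits a unitary structure. ∎

### 2.3. Quantum subgroups

A conformal embedding $\mathfrak g_k\subset\mathfrak g'_1$ makes the vacuum module of $\mathfrak g'$ a connected étale algebra $A$ in $\mathcal B=\mathcal C(\mathfrak g,k)$. Its summands have integral conformal weight. The $A$-modules form a fusion category $\mathcal E$, and the free module functor $F:\mathcal B\to\mathcal E$ is monoidal and left adjoint to the forgetful functor.

The local modules form a fusion subcategory $\mathcal B'\simeq\mathcal C(\mathfrak g',1)$ [KO, HKL]. This subcategory lifts to the centre, and by [DMNO, Corollary 3.30]
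$$\mathcal Z(\mathcal E)\simeq\mathcal B\boxtimes(\mathcal B')^{\mathrm{rev}}.\tag{2.3}$$
In particular $\mathcal E$ is pseudo-unitary, and $d(\mathcal E)^2=d(\mathcal B)\,d(\mathcal B')$. We recall the formulas for the conformal weights and the global dimension:
$$\Delta_\lambda=\frac{(\lambda,\lambda+2\rho)}{2(k+N)},\qquad \sqrt{d(\mathcal C(\mathfrak{sl}_N,k))}=\frac{\sqrt{N(k+N)^{N-1}}}{\prod_{j=1}^{N-1}\big(2\sin\frac{\pi j}{k+N}\big)^{N-j}}.\tag{2.4}$$

The category $\mathcal E_4^+$ comes from $\mathfrak{sl}(4)_4\subset\mathfrak{so}(15)_1$, the embedding given by the adjoint representation. Its simple local modules $\mathbf 1,\psi,\sigma$ have weights $0,\frac12,\frac{15}{16}$, and $\sigma\sigma=\mathbf 1\oplus\psi$. The object $\psi$ is called $\mathbf 4$ in [E1].

The category $\mathcal E_{16,6}^+$ comes from $\mathfrak{sl}(2)_{16}\oplus\mathfrak{sl}(3)_6\subset(\mathfrak e_8)_1$. Here $\mathcal B'=\operatorname{Vec}$, and the classical branching rule [MP], with representations labelled by dimension, is
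$$\mathfrak e_8=(3,1)+(1,8)+(3,27)+(5,10)+(5,\overline{10})+(7,8).\tag{2.5}$$

In both cases the centre of the simply connected group of $\mathfrak g$ acts trivially on $\mathfrak g'$, and hence on $A$. So the two categories are graded by $\mathbb Z_4$ and $\mathbb Z_2\times\mathbb Z_3=\mathbb Z_6$ respectively. Their mirror images are denoted $\mathcal E_4^-$ and $\mathcal E_{16,6}^-$. Equivalently, these are obtained by tensoring $A$-modules with the reversed braiding.

### 2.4. De-equivariantization

Let $\mathcal D$ be $\mathbb Z_p$-graded, and let $p$ divide $L$. Put $\mathcal D(\mathbf 1,L)=\underline{\mathcal D\boxtimes\operatorname{Vec}(\mathbb Z_L)}$.

Now let $J\in\mathcal D_0$ be invertible of order $r>1$. Suppose that $J$ lifts to a central object of order $r$ with self-braiding $\kappa$, so that $\kappa^r=1$. Choose $s$ with $s^L=\kappa^{-1}$, and put $\zeta=s^{-r}$. By (2.1), $(L,s)$ is a central object of $\operatorname{Vec}^\zeta(\mathbb Z_{rL})$ of order $r$, with self-braiding $\kappa^{-1}$. Hence $\langle J\boxtimes L\rangle$ lifts to a copy of $\operatorname{Rep}(\mathbb Z_r)$ in the centre. We define
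$$\mathcal D(J,L)=\underline{\mathcal D\boxtimes\operatorname{Vec}^\zeta(\mathbb Z_{rL})}_{\langle J\boxtimes L\rangle},$$
the fusion category of modules over the commutative central algebra $\bigoplus_{i=0}^{r-1}(J\boxtimes L)^i$.

The objects $J$ in Theorem 1.1 all have such lifts. The category $A_{2N+1}$ is braided, and $f^{(2N)}$ has $\kappa=(-1)^N$. The object $\psi$ is a local module of weight $\frac12$. Up to a twist and a mirror image, $D_4$ and $E_6$ come from $\mathfrak{sl}(2)_4\subset\mathfrak{sl}(3)_1$ and $\mathfrak{sl}(2)_{10}\subset\mathfrak{so}(5)_1$, where $P$ and $Z$ are local modules of weights $\frac13$ and $\frac12$ [KO].

For $\kappa=1$ we take $s=1$. For $\kappa=-1$ we take $s=e^{-\pi i/L}$, which gives $\operatorname{Vec}^-$. For $\kappa=e^{\pm2\pi i/3}$ we take $s=e^{\mp2\pi i/(3L)}$, which gives the value $\zeta=e^{\pm2\pi i/L}$ meant in row 8. Thus every entry of the table has the form $\mathcal D(J,L)$.

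## 3. Classification of cyclic extensions

### Unrolling a cyclic extension

The *cover* of a cyclically graded fusion category $\mathcal C$ is the $\mathbb N$-graded monoidal category
$$\widetilde{\mathcal C}=\bigoplus_{k\ge0}\mathcal C_k.$$
We write $Y[k]$ for the object $Y\in\mathcal C_k$ placed in degree $k$, so that $Y[k]\,Y'[l]=(YY')[k+l]$. Equivalences of covers are always monoidal and degree preserving.

We call $Y[k]$ *invertible* if $Y$ is invertible in $\mathcal C$. This holds exactly when $-\otimes Y[k]$ is an equivalence from degree 0 to degree $k$. Equivalences of covers therefore preserve invertibility.

**Lemma 3.1.** *A monoidal equivalence $\mathcal C_0\simeq\mathcal C_0'$, together with a compatible bimodule equivalence $\mathcal C_1\simeq\mathcal C_1'$, extends to an equivalence of covers.*

*Proof.* Let $\mathcal W$ be the linear monoidal category with the following presentation. Its objects are words in the objects of $\mathcal C_0$ and $\mathcal C_1$. Its morphisms are generated by those of $\mathcal C_0$ and $\mathcal C_1$, an isomorphism from the empty word to $\mathbf 1$, and natural isomorphisms merging two adjacent letters into their product whenever at least one of them is from $\mathcal C_0$. The relations say that merging is unital and associative. This presentation involves only $\mathcal C_0$ and the bimodule $\mathcal C_1$.

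Consider the words with exactly $k\geq1$ letters from $\mathcal C_1$. A linear functor on them amounts to a multilinear functor on $\mathcal C_1^{\times k}$ that is coherently $\mathcal C_0$-balanced in adjacent variables. So their additive idempotent completion is $\mathcal C_1\boxtimes_{\mathcal C_0}\cdots\boxtimes_{\mathcal C_0}\mathcal C_1$.

Multiplying out words is a monoidal functor $\mathcal W\to\widetilde{\mathcal C}$. By (2.2), it becomes an equivalence after completion. The same holds for $\mathcal C'$, and the lemma follows. ∎

**Lemma 3.2.** *Let $(\mathcal C,X)$ be admissible of period $L$, and let $\mathcal C'$ be a $\mathbb Z_L$-graded fusion category. Let $G:\widetilde{\mathcal C}\to\mathcal C'$ be a monoidal functor restricting to an equivalence $\widetilde{\mathcal C}_k\to\mathcal C'_k$ for each $k$. If $G(\mathbf 1[L])\cong\mathbf 1$, then $\mathcal C\sim\mathcal C'$.*

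*Proof.* We take the categories strict and suppress the tensorator of $G$. Put $g=\mathbf 1[L]$, and fix an isomorphism $u:G(g)\to\mathbf 1$. Since $gY=Yg$ for all $Y\in\widetilde{\mathcal C}$, there are two natural isomorphisms $G(gY)\to G(Y)$, namely $\ell_Y=u\otimes\mathrm{id}$ and $\ell'_Y=\mathrm{id}\otimes u$. The three factorizations $gYT=YgT=YTg$ give
$$\ell_{YT}=\ell_Y\otimes\mathrm{id},\qquad \ell'_Y\otimes\mathrm{id}=\mathrm{id}\otimes\ell_T,\qquad \mathrm{id}\otimes\ell'_T=\ell'_{YT}.$$
Hence $\eta=\ell'\ell^{-1}$ is a monoidal natural automorphism of $G$. It is a scalar on each simple object.

If $a$ is a simple summand of $XX^*$, then $X\subset aX$, so $\eta_{a[0]}=1$. These objects generate $\mathcal C_0$, so $\eta=1$ in degree 0. Every simple object of degree $k$ is a summand of $a[0]\,X[1]^k$ for some $a\in\mathcal C_0$. Thus $\eta=\zeta^k$ in degree $k$, where $\zeta=\eta_{X[1]}$. Moreover $\zeta^L=1$, because $u\ell_g=u\otimes u=u\ell'_g$. We obtain
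$$\ell_Y\otimes\mathrm{id}=\ell_{YT},\qquad \mathrm{id}\otimes\ell_T=\zeta^{\deg Y}\ell_{YT}.\tag{3.1}$$

Define an equivalence $H:\mathcal C\to\mathcal C'$ by $H(Y)=G(Y[i])$ for $Y\in\mathcal C_i$ and $0\le i<L$. Give it the tensorator of $G$, followed by $\ell$ whenever the two degrees sum to at least $L$. By (3.1), on objects of degrees $i,j,k$ the two sides of the coherence axiom for $H$ differ by the factor $\zeta^{i\lfloor(j+k)/L\rfloor}=\omega_\zeta(i,j,k)$. So $H$ is a monoidal equivalence from a twist of $\mathcal C$ to $\mathcal C'$. ∎

**Corollary 3.3.** *Let $(\mathcal C,X)$ be admissible of period $L$, and let $\mathcal D(J,L)$ be as in Section 2.4. If an equivalence $\widetilde{\mathcal C}\simeq\widetilde{\mathcal D}$ sends $\mathbf 1[L]$ to $J[L]$, then $\mathcal C\sim\mathcal D(J,L)$.*

*Proof.* Since $H^3(\mathbb Z,\mathbb C^\times)=0$, the assignment $Y[k]\mapsto Y\boxtimes k$ defines a monoidal functor from $\widetilde{\mathcal D}$ to $\underline{\mathcal D\boxtimes\operatorname{Vec}^\zeta(\mathbb Z_{rL})}$. Follow it by the free module functor, which sends $J\boxtimes L$ to $\mathbf 1$.

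The algebra $\bigoplus_i(J\boxtimes L)^i$ meets degree 0 only in $\mathbf 1$. By adjunction, the free module functor is therefore fully faithful on each graded piece. Every simple module is then free on a simple object, whose degree can be shifted by any multiple of $L$. So $\mathcal D(J,L)$ is $\mathbb Z_L$-graded, and our functor $\widetilde{\mathcal D}\to\mathcal D(J,L)$ is an equivalence on each piece. Compose it with $\widetilde{\mathcal C}\simeq\widetilde{\mathcal D}$ and apply Lemma 3.2. ∎

### Cyclic extensions of categories of adjoint $A_3$ and $D_4$ type

In these two cases the cover has an extra symmetry.

**Lemma 3.4.** *Let $\mathcal D$ be $A_3$ or $D_4^\pm$. The auto-equivalences of $\widetilde{\mathcal D}$ act transitively on the invertible objects of degree 2.*

*Proof.* The simple objects of $\mathcal D_0$ form a cyclic group $\Gamma$, and $xx=\bigoplus_{a\in\Gamma}a$. For $a\in\Gamma$, choose isomorphisms $x\cong xa$ and $ax\cong x$. Let $u_a$ be the automorphism $xx\to xax\to xx$ of $x[1]^2$ that they define.

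For a character $\chi$ of $\Gamma$, rescale the right module structure of the identity functor of $\mathcal D_1$ by $\chi$. By Lemma 3.1 this extends to an auto-equivalence of $\widetilde{\mathcal D}$, which multiplies $u_a$ by $\chi(a)^{-1}$.

The $u_a$ are eigenvectors with distinct characters, so they form a basis of $\operatorname{End}(x[1]^2)$. Only the scalars are fixed by every $\chi$. The sum over an orbit of minimal idempotents is fixed, so there is a single orbit. The images of these idempotents are the objects $a[2]$. ∎

### Auto-equivalences of categories of adjoint $ADE$ type

Let $\mathcal D$ be a unitary category of $ADE$ type, and write $xx=\mathbf 1\oplus b$. Auto-equivalences are monoidal and are taken up to isomorphism.

**Lemma 3.5.** *Let $\phi$ be an auto-equivalence of $\mathcal D_0$.*

1. *If $\phi(b)\cong b$, then either $\phi=\mathrm{id}$, or $\mathcal D$ has type $D$ and $\phi=\tau$.*
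2. *If $\phi(b)\not\cong b$, then either $\mathcal D=A_7$ and $\phi(b)=f^{(4)}$, or $\mathcal D=D_{10}^\pm$ and $\phi(b)\in\{P,Q\}$.*

*Proof.* For $A_2$, $A_3$ and $D_4$, the category $\mathcal D_0$ is $\operatorname{Vec}(\mathbb Z_r)$ with $r\le3$. The lemma holds there because $H^2(\mathbb Z_r,\mathbb C^\times)=0$. In all other cases $b=f^{(2)}$ is simple and not invertible.

(1) We first show that, up to isomorphism, $\mathbf 1\oplus b$ has only one algebra structure whose component $m_0:bb\to\mathbf 1$ is non-zero. Let $m_1:bb\to b$ be the other component. Associativity says
$$m_0(m_1\otimes\mathrm{id})=m_0(\mathrm{id}\otimes m_1),$$
$$m_1(m_1\otimes\mathrm{id})-m_1(\mathrm{id}\otimes m_1)=\mathrm{id}\otimes m_0-m_0\otimes\mathrm{id}.$$
The last expression is non-zero because $b$ is not invertible. So $m_1\ne0$, and $m_1$ determines $m_0$.

The first equation says that $m_1$, viewed in $\operatorname{Hom}(b^3,\mathbf 1)$, is rotation invariant. This space is spanned by the Temperley–Lieb trivalent vertex, together with $S$ in type $E_6$. The vertex is invariant, whereas two clicks multiply $S$ by a primitive cube root of unity. So $m_1$ is unique up to a scalar, which is removed by rescaling $b$.

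It follows that $\phi$ preserves the algebra $R=xx^*$ up to isomorphism. The category $\mathcal P(\mathcal D,x)$ is the Morita context of $R$: its four entries are $\mathcal D_0$ and the categories of right, left and two-sided $R$-modules [Mü]. Hence $\phi$ extends to an auto-equivalence of $\mathcal P(\mathcal D,x)$ fixing $x$.

Normalize this extension to preserve one of the two dualities between $x$ and $x^*$. It then preserves the other, because it preserves loop values. We obtain an automorphism of the shaded planar algebra, and this automorphism determines $\phi$.

In type $A$ the automorphism is trivial. Otherwise the shaded planar algebra is generated by $S$, since rotation carries one shading of $S$ to a multiple of the other. The image of $S$ is uncappable, so it equals $tS$ for a scalar $t$. The relation for $S^2$ gives $t=\pm1$ in type $D$, and $t=1$ in type $E$.

(2) The simple object $\phi(b)$ has dimension $d(b)$ and occurs in its own square.

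In type $A_N$, the only candidate besides $b$ is $f^{(N-3)}$. Its square is $bb\subseteq\mathbf 1\oplus f^{(2)}\oplus f^{(4)}$, so $N=7$.

In type $D_{2N}$, the simple objects $f^{(j)}$ have distinct dimensions, and $d(P)=d(Q)=1/(2\sin\frac\pi h)$. This equals $d(b)$ only if $\sin\frac{3\pi}h=\frac12$, that is, $h=18$.

In type $E$, no other even simple object has dimension $d(b)$. ∎

### Cyclic extensions of categories of adjoint $A_7$ and $D_{10}$ type

The exceptions in Lemma 3.5(2) are realized by the quantum subgroups. To show this we need only locate one object in each.

**Lemma 3.6.** *The categories $\mathcal E_4^\pm$ and $\mathcal E_{16,6}^\pm$ contain objects $X$ making them admissible, of periods 4 and 6. Their trivial pieces are $\operatorname{Ad}(A_7)$ and $\operatorname{Ad}(D_{10})$ respectively, and these pieces contain all the invertible objects.*

*Proof.* We first find a simple object $X$ of small dimension whose degree generates the grading group.

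**Case $\mathcal E_4$.** Let $V$ be the vector representation, so that $VV^*=\mathbf 1\oplus\mathrm{ad}$, and put $W=F(V)$. Since $\Delta_{\mathrm{ad}}=\frac12$, the object $\mathrm{ad}$ is not a summand of $A$. So $W$ is simple.

The lowest weight space of $\psi$ is $\mathbb C^{15}=\mathrm{ad}$. Hence $\operatorname{Hom}(WW^*,\psi)\ne0$, and $\psi W\cong W$. It follows that $\operatorname{End}(\sigma W)$ is 2-dimensional, so $\sigma W=X\oplus X'$ with both summands simple. From $\sigma\sigma W=2W$ we get $\sigma X=W$. Therefore
$$d(X)=\frac{1}{\sqrt2\,\sin(\pi/8)}=2\cos(\pi/8).$$
The self-dual object $\sigma$ has even degree, so $X$ has odd degree.

**Case $\mathcal E_{16,6}$.** Let $V_j$ be the $\mathfrak{sl}_2$-module of highest weight $j$. Put $V=F(V_1\boxtimes\mathbf 1)$ and $W_j=F(V_j\boxtimes\mathbb C^3)$. For $j\le3$, the dimension of $\operatorname{End}(W_j)$ counts the summands of $A$ of the form $V_{2i}\boxtimes\mathbf 1$ or $V_{2i}\boxtimes\mathrm{ad}$ with $i\le j$.

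The weights of $V_0,V_2,V_4,V_6$ are $0,\frac19,\frac13,\frac23$, and $\Delta_{\mathrm{ad}}=\frac13$. So the only possible summand besides the unit is $V_6\boxtimes\mathrm{ad}$, and it does occur by (2.5). Thus $W_0,W_1,W_2$ are simple and $W_3$ is not.

The component of $W_0$ in the fusion graph of $V$ is bipartite of norm $2\cos(\pi/18)$, so it is $A_{17}$, $D_{10}$ or $E_7$. The rule $VW_j=W_{j-1}\oplus W_{j+1}$ shows that $W_0$ is a leaf at distance 2 from a branch vertex $W_2$. The graph is therefore $E_7$. Let $X$ be the leaf at distance 3 from $W_2$. Comparing dimensions along the two legs gives
$$d(X)=\frac{\sin30^\circ}{\sin40^\circ}\,d(W_0)=\frac{\sin30^\circ\sin60^\circ}{\sin40^\circ\sin20^\circ}=2\cos10^\circ,$$
where we used $\sin20^\circ\sin40^\circ\sin80^\circ=\sqrt3/8$. Since $X$ is at distance 5 from $W_0$, its degree is $(1,1)\in\mathbb Z_2\times\mathbb Z_3$.

**Both cases.** Let $\mathcal E$ be either category, with either sign. Replacing $X$ by $X^*$ if necessary, we may assume that $X$ has degree 1. Formula (2.4) gives, respectively,
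$$d(\mathcal E_0)=\tfrac14\cdot8(2+\sqrt2)\cdot2=8+4\sqrt2=d(\operatorname{Ad}A_7),$$
$$d(\mathcal E_0)=\frac16\cdot\frac{3}{\sin10^\circ}\cdot\frac{9}{2\sin10^\circ}=\frac{9}{4\sin^210^\circ}=d(\operatorname{Ad}D_{10}).$$
By Proposition 2.3, the subcategory $\langle XX^*\rangle\subseteq\mathcal E_0$ is $\operatorname{Ad}(A_7)$ in the first case. In the second it is $\operatorname{Ad}(D_{10})$ or $\operatorname{Ad}(A_{17})$, and the latter is twice too large. Hence $\langle XX^*\rangle=\mathcal E_0$, and the trivial pieces are as claimed.

The degrees containing an invertible object form a subgroup, and in these degrees the simple objects have the same dimensions as in $\mathcal E_0$. For $\mathcal E_4$, the dimension $d(\sigma)=\sqrt2$ does not occur in $\operatorname{Ad}(A_7)$. So $\sigma$ has degree 2, and the subgroup is trivial. For $\mathcal E_{16,6}$, the objects $V$ and $W_0$ have degrees of orders 2 and 3, and dimensions about $1.97$ and $2.53$. Every non-unit simple object of $\operatorname{Ad}(D_{10})$ has dimension greater than $2.8$, so the subgroup is again trivial. ∎

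**Lemma 3.7.** *We have $\mathcal E_4^+\not\sim\mathcal E_4^-$ and $\mathcal E_{16,6}^+\not\sim\mathcal E_{16,6}^-$.*

*Proof.* For a pseudo-unitary $\mathbb Z_p$-graded category $\mathcal E$, put
$$\Theta(\mathcal E)=\{\theta_z^{p^2}: z\in\mathcal Z(\mathcal E)\text{ simple}\},$$
where $\theta$ is the ribbon structure with positive dimensions. Taking the mirror image inverts this set.

A simple central object $z$ is homogeneous, say of degree $a$. If $s^p=\zeta^a$, then $z\boxtimes(a,s)$ is a central object of $\underline{\mathcal E\boxtimes\operatorname{Vec}^\zeta(\mathbb Z_p)}$ on which $\theta$ acts by $\theta_zs^a$. Since $s^{p^2}=1$, we have $\Theta(\mathcal E)\subseteq\Theta(\mathcal E^\omega)$ for every $\omega$. It therefore suffices to show that $\Theta$ is not closed under inversion.

We compute $\Theta$ from (2.3) and (2.4). Note that $(\lambda,2\rho)$ is an integer, and that $(\lambda,\lambda)$ modulo $\mathbb Z$ depends only on the class of $\lambda$ modulo the root lattice. Its possible values are $\{0,\frac12\}$ for $\mathfrak{sl}_2$, $\{0,\frac23\}$ for $\mathfrak{sl}_3$, and $\{0,\frac34\}$ for $\mathfrak{sl}_4$. The local modules of $\mathcal E_4^+$ have $\theta^{16}=1$. Hence
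$$\Theta(\mathcal E_4^+)=\{1,-i\},\qquad\Theta(\mathcal E_{16,6}^+)=\{\pm1,\pm e^{2\pi i/3}\}.$$
Neither set is closed under inversion. ∎

### The list of covers

We call the following admissible categories *basic*:

- $\operatorname{Ad}(A_{2N})$, of period 1, with generator $f^{(2N-2)}=f^{(2N-1)}x$;
- $A_{2N+1}$, $D_{2N}^\pm$, $E_6^\pm$ and $E_8^\pm$, of period 2, with generator $x$;
- $\mathcal E_4^\pm$ and $\mathcal E_{16,6}^\pm$, of periods 4 and 6.

In each of them, all invertible objects have degree 0.

**Proposition 3.8.** *If $(\mathcal C,X)$ is admissible and $|X|^2=d(X)^2$, then $\widetilde{\mathcal C}$ is equivalent to the cover of a basic category whose generator has dimension $d(X)$. Moreover, $\mathcal E_4^+$ and $\mathcal E_4^-$ have equivalent covers.*

*Proof.* Proposition 2.3 gives an equivalence $\mathcal P(\mathcal C,X)\simeq\mathcal P(\mathcal D,x)$. Its diagonal entries are monoidal equivalences $\alpha,\beta:\mathcal C_0\to\mathcal D_0$ with
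$$\alpha(XX^*)\cong\mathbf 1\oplus b\cong\beta(X^*X).$$
Identify $\mathcal C_0$ with $\mathcal D_0$ by $\alpha$. The $(0,1)$ entry then identifies the bimodule $\mathcal C_1$ with $\mathcal D_1$, with the right action twisted by $\phi=\beta\alpha^{-1}$.

Call $(\mathcal D,\phi)$ a *type* of $(\mathcal C,X)$. By Lemma 3.1, two pairs sharing a type have equivalent covers. We go through the types allowed by Lemma 3.5.

**Case $\phi=\mathrm{id}$.** This is a type of $\mathcal D$ itself, which is basic unless $\mathcal D=A_{2N}$. For $h=2N+1$ there is only one possible type, so it is also the type of $\operatorname{Ad}(A_{2N})$.

**Case $\mathcal D=D_{2N}^+$ and $\phi=\tau$.** We claim that this is a type of $D_{2N}^-$. The generator of $D_{2N}^-$ is self-dual, so its auto-equivalence $\phi$ fixes $b$. It thus suffices to show that $D_{2N}^+$ and $D_{2N}^-$ have inequivalent covers.

An equivalence of covers could be chosen to preserve $\mathbf 1[2]$. This is automatic for $N>2$, and follows from Lemma 3.4 for $N=2$. Lemma 3.2 would then give a graded equivalence from a twist of $D_{2N}^+$ to $D_{2N}^-$. It preserves $x$, the only odd simple object of dimension less than 2. The non-trivial twist negates the loop value of $x$, so the twist must be trivial. But then the equivalence preserves the rotation eigenvalue of $S$, which is $i$ on one side and $-i$ on the other. This proves the claim.

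The covers in these two cases have invertible objects in degree 2. By Lemma 3.6, the quantum subgroups therefore have types in which $\phi$ moves $b$.

**Case $\mathcal D=A_7$ and $\phi(b)=f^{(4)}$.** By Lemma 3.5(1) there is at most one such $\phi$. So this is a type of both $\mathcal E_4^+$ and $\mathcal E_4^-$.

**Case $\mathcal D=D_{10}^+$ and $\phi(b)\in\{P,Q\}$.** Composing the equivalence $\mathcal P(\mathcal C,X)\simeq\mathcal P(\mathcal D,x)$ with $\tau$ replaces $\phi$ by $\tau\phi\tau$. So we may assume $\phi(b)=P$, and by Lemma 3.5(1) there are at most two such $\phi$.

An equivalence between the covers of $\mathcal E_{16,6}^+$ and $\mathcal E_{16,6}^-$ would preserve $\mathbf 1[6]$, the only invertible object of degree 6. That contradicts Lemmas 3.2 and 3.7. Hence these two categories account for both types. ∎

## 4. A proof of the main classification result

*Proof of Theorem 1.1.* The pair $(\mathcal C,X)$ is admissible, say of period $L$. Let $h$ and $n$ be as in Proposition 2.3. Then Proposition 3.8 applies to $\gamma_n^{-1}\mathcal C$. Conjugating back, we obtain an equivalence $\Phi:\widetilde{\mathcal C}\to\widetilde{\mathcal D}$, where $\mathcal D$ is the conjugate by $\gamma_n$ of a basic category.

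Write $\Phi(\mathbf 1[L])=J[L]$. The object $J$ is invertible, so it lies in $\mathcal D_0$, and the period of $\mathcal D$ divides $L$. Corollary 3.3 gives $\mathcal C\sim\mathcal D(J,L)$. If $J=\mathbf 1$, this is one of rows 1, 2, 3, 7, 9, 11, 12 and 14. If $J\neq\mathbf 1$, there are three cases.

**$\mathcal D$ has type $A_{2N+1}$ with $N\ge2$, or type $E_6$.** There is only one choice of $J$, and we obtain row 4, 5 or 10.

**$\mathcal D$ is $A_3$ or $D_4^\pm$.** The invertible objects form a group of prime order $r$, equal to 2 or 3. If $r$ divides $L/2$, we obtain row 6 or row 8, after composing $\Phi$ with $\tau$ if $J=Q$. Otherwise $J[L]=(J'[2])^{L/2}$ for some invertible $J'$. By Lemma 3.4 we can compose $\Phi$ with an auto-equivalence sending $J'[2]$ to $\mathbf 1[2]$. This returns us to the case $J=\mathbf 1$.

**$\mathcal D$ has type $\mathcal E_4$.** Here $J=\psi$, and by Proposition 3.8 we may take the sign to be $+$. If 8 divides $L$, we obtain row 13. Otherwise $L/4$ is odd. By Lemmas 3.2 and 3.7, an equivalence from the cover of $\mathcal E_4^{(n,-)}$ to that of $\mathcal E_4^{(n,+)}$ cannot preserve $\mathbf 1[4]$. It therefore sends $\mathbf 1[4]$ to $\psi[4]$, and so $\mathbf 1[L]$ to $\psi[L]$. Composing $\Phi$ with its inverse gives $\mathcal C\sim\mathcal E_4^{(n,-)}(\mathbf 1,L)$, which is in row 12. ∎

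## Appendix A. The corrections to rows 8 and 12

**Row 12.** By Lemma 3.6, both $\mathcal E_4^+$ and $\mathcal E_4^-$ satisfy the hypotheses of Theorem 1.1. Each has grading group $\mathbb Z_4$, adjoint subcategory $\operatorname{Ad}(A_7^{(1)})$, and exactly two invertible objects.

The table in [E1] has three entries with this grading group and adjoint subcategory. Those in rows 3 and 5 have four invertible objects. This leaves a single entry, which by Lemma 3.7 cannot account for both $\mathcal E_4^+$ and $\mathcal E_4^-$.

**Row 8.** In the untwisted category $\underline{D_4^\pm\boxtimes\operatorname{Vec}(\mathbb Z_{18M})}$, the object $P\boxtimes6M$ has a central lift of order 3 whose self-braiding is a primitive cube root of unity. Any other half-braiding differs from this one by a character $\chi$ of the universal grading group $\mathbb Z_{18M}$.

If the new lift also has order 3, then $\chi^3=1$. Hence $\chi(6M)=1$, and the self-braiding is unchanged. So $\langle P\boxtimes6M\rangle$ does not lift to $\operatorname{Rep}(\mathbb Z_3)$, and a non-trivial cocycle is needed.
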